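\documentclass[11pt]{amsart}
\usepackage{amssymb,amstext}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\La}{\Lambda}
\newcommand{\Ext}{{\textstyle\bigwedge}^{n}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Equicontinuous Delone sets and modulated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Delone sets with strongly almost periodic Dirac comb, with no assumption on local complexity. In a compactly generated abelian group they are the Delone sets which split into finitely many almost periodically modulated lattices. A twisted form of this holds in every $\sigma$-compact locally compact abelian group. Among the groups containing a lattice, we then find exactly those in which finite local complexity forces such a set to be crystalline. In $\R^n$ we also remove uniform discreteness: a Dirac comb is strongly almost periodic if and only if it is an integer combination of modulated lattices. These combs are classified up to deformation by a single cohomology class.
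\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Almost periodicity in the sense of Bohr is among the strongest forms of order that a point set can have short of periodicity. Lagarias asked in \cite[Problem 4.4]{Lag} whether, for Delone sets, it differs from periodicity at all. Kellendonk/Lenz \cite{KL} showed that the Dirac comb of a Delone set is strongly almost periodic precisely when its dynamical system is equicontinuous. Their main theorem says that such a set is crystalline if it has finite local complexity and the ambient group is compactly generated. For $\R^n$ this is also due to Favorov \cite{Fav2}. Without finite local complexity there are non-crystalline examples \cite{FK,KL}. The simplest are the modulated lattices $\{\gamma+f(\gamma):\gamma\in L\}$, where $L$ is a lattice and $f$ is almost periodic.

This leaves the task of finding all examples. Favorov/Kolbasina \cite{FK} proved that every almost periodic multiset on the line is a modulated lattice, and asked whether this remains true in $\R^n$. Lawton \cite{Law} treated almost periodic Delone sets in $\R^n$ whose frequencies generate a finitely generated group. He showed that the components of the closure of such a set in the associated torus are homeomorphic to tori. Under the further assumption of a locally finite spectrum, an algebraic description has recently been given by Alon/Kummer \cite{AK} and Wei \cite{Wei}. Modulated structures in general groups are studied by Lee/Lenz/Richard/Sing/Strungaru \cite{LLRSS}, who raise the problem of characterizing strongly almost periodic Dirac combs, uniformly discrete or not. A recent overview can be found in \cite{MRS}.

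We make no assumption on the spectrum and prove the following.

\begin{itemize}
\item A Delone set in a compactly generated group is equicontinuous if and only if it is a finite disjoint union of modulated lattices. With a twisted notion of modulated lattice, compact generation can be dropped (Theorem \ref{thm-structure}). In $\R^n$ there is a unique shortest such decomposition, and for $n\geq 2$ it can have any length (Theorem \ref{thm-unique}, Corollary \ref{cor-FK}).

\item Let $G$ contain a lattice. Then the theorem of Kellendonk/Lenz holds in $G$ if and only if $G$ is discrete or has a compactly generated open subgroup with divisible quotient (Theorem \ref{thm-FLC}).

\item A multiset in $\R^n$, not necessarily uniformly discrete, is almost periodic if and only if it is an integer combination of modulated lattices (Theorem \ref{thm-combs}). For $n\geq2$ negative coefficients cannot be avoided (Example \ref{ex-signs}). The deformation classes of non-zero almost periodic multisets correspond bijectively to the elements of $\Ext_\Q\R^n$ with positive determinant (Theorem \ref{thm-deform}).
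\end{itemize}

The first two points thus describe what happens when either hypothesis of \cite{KL} is removed, and the first settles the question of \cite{FK}. The third solves the problem of \cite{LLRSS} in Euclidean space; we do not treat other groups there. Its form is reminiscent of Cohen's idempotent theorem \cite{Coh}.

\smallskip

The first point rests on one observation, made in Section \ref{Structure}. The product of the canonical transversal with $G$ covers the Bohr compactification, and small translations lift to this cover. This makes the cover a finite union of groups, in each of which the fibre over zero is a lattice. The second point is proved in Section \ref{FLC}. It starts from the propagation of patches used in \cite{BO,Fav2,KL}, and divisibility then carries periods from an open subgroup to the whole group. In the third point, points may collide in the hull and the cover may branch. We replace it in Section \ref{Class} by a class in the cohomology of the Bohr compactification. The model for this is Favorov's Chern class of an almost periodic divisor \cite{Fav1}. The relation between families of point configurations and cohomology goes back to Dold/Thom \cite{DT}.

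\section{Preliminaries on almost periodic multisets}\label{Prelim}
This section fixes notation and records the local product structure which an equicontinuous Delone set induces on the Bohr compactification.

\bigskip

Throughout, $G$ is a $\sigma$-compact locally compact abelian group. Recall that $G\cong\R^a\times G'$, where $G'$ has a compact open subgroup. If $G$ is compactly generated, then $G\cong\R^a\times\Z^b\times K$ with $K$ compact \cite[24.30 and 9.8]{HR}. A \emph{lattice} is a discrete subgroup with compact quotient. The $m$-fold sum of a neighbourhood $C$ of $0$ is written $mC$.

A set $\La\subset G$ is a \emph{Delone set} if there are an open neighbourhood $U$ of $0$ and a compact set $C$ with
\begin{equation}\label{delone}
(\La-\La)\cap U=\{0\},\qquad \La+C=G.
\end{equation}
These two properties are called uniform discreteness and relative denseness. A Delone set has \emph{finite local complexity} if $\La-\La$ meets each compact set in a finite set. It is \emph{crystalline} if its periods are relatively dense, in which case they form a lattice.

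We write $bA$ for the Bohr compactification of a locally compact abelian group $A$ and regard $A$ as a dense subgroup of it. A map on $A$ is \emph{almost periodic} if it extends continuously to $bA$. Any continuous homomorphism into a compact group, followed by a continuous map, has this property. We put $X:=bG$. Subsets of $G$ always carry the topology of $G$.

A \emph{multiset} is a Radon measure $\mu=\sum m_\lambda\delta_\lambda$ with positive integers $m_\lambda$. An example is the Dirac comb $\delta_\La=\sum_{\lambda\in\La}\delta_\lambda$ of a Delone set. Vague limits of multisets are multisets. We call $\mu$ \emph{almost periodic} if it is strongly almost periodic as a measure, i.e.\ if $\mu*\varphi$ is almost periodic for all $\varphi\in C_c(G)$. Let $\mu_t$ be the translate of $\mu$ by $-t$. Then $\mu$ is almost periodic if and only if $t\mapsto\mu_t$ extends to a vaguely continuous family $(\mu_x)_{x\in X}$ of multisets. This family satisfies $\mu_{x+t}=(\mu_x)_t$ for $t\in G$.

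By \cite[Theorem 4.2]{KL}, the dynamical system of a Delone set $\La$ is equicontinuous if and only if $\delta_\La$ is almost periodic. We then call $\La$ \emph{equicontinuous}. For such $\La$ let $\La_x$ be the support of $(\delta_\La)_x$, and set
$$\Xi:=\{x\in X:0\in\La_x\},\qquad p:\Xi\times G\longrightarrow X,\quad p(\xi,t):=\xi-t .$$
Thus $\La_x=\{t\in G:x+t\in\Xi\}$ and $\La=\Xi\cap G$.

\begin{lemma}\label{lem-transversal}
Let $\La$ be an equicontinuous Delone set and let $U,C$ be as in \eqref{delone}.
\begin{itemize}
\item[(a)] $\Xi$ is compact, $\Xi+C=X$, and $\La_x-\La_x\subset\overline{\La-\La}$ for all $x\in X$.
\item[(b)] If $p(\xi,t)=p(\xi',t')$ and $t-t'\in U$, then $(\xi,t)=(\xi',t')$.
\item[(c)] If $O\subset G$ is open and relatively compact with $\overline O-\overline O\subset U$, then $p$ maps $\Xi\times O$ homeomorphically onto an open set. In particular, $p$ is a local homeomorphism.
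\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu=\delta_\La$. The function $x\mapsto\mu_x(B)$ is upper semicontinuous for compact $B$ and lower semicontinuous for open $B$. Hence $\Xi$ is closed, and $\Xi-O=\{x:\La_x\cap O\neq\emptyset\}$ is open for every open $O\subset G$. The compact set $\Xi+C$ contains $G$, so it is $X$. If $\La_x$ meets two open sets, then so does a translate of $\La$, as $G$ is dense in $X$. This proves (a). In (b), both $t$ and $t'$ belong to $\La_{p(\xi,t)}$, so they agree by (a). In (c), the map $p$ is injective on the compact set $\Xi\times\overline O$ by (b), and $p(\Xi\times O)=\Xi-O$ is open.
\end{proof}

\section{Modulated lattices}\label{Modulated}
Here we introduce the building blocks. Modulated lattices are classical, see \cite{FK,LLRSS}. To cover all groups we need a twisted variant, in which the product of $G$ with a compact internal space is replaced by an extension that need not split.

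\bigskip

\begin{definition}
(a) Let $L\subset G$ be a lattice and $f:L\to G$ almost periodic. We call
$$\delta_{L,f}:=\sum_{\gamma\in L}\delta_{\gamma+f(\gamma)}$$
a \emph{modulated lattice}.

(b) Let $E$ be a locally compact abelian group which contains $G$ as a closed subgroup with $E/G$ compact. Let $D\subset E$ be a lattice, and let $\rho:E\to G$ be continuous with $\rho(y+t)=\rho(y)+t$ for $y\in E$ and $t\in G$. We call $\sum_{d\in D}\delta_{\rho(d)}$ a \emph{twisted modulated lattice}.
\end{definition}

A modulated lattice is a twisted one: take $E=G\times bL$, $D=\{(\gamma,\gamma):\gamma\in L\}$ and $\rho(t,h)=t+f(h)$.

\begin{lemma}\label{lem-ap}
Every twisted modulated lattice is an almost periodic multiset.
\end{lemma}
\begin{proof}
Write $E=K+G$ with $K$ compact. Then $\rho^{-1}(B)\subset K+B-\rho(K)$ for $B\subset G$, so $\rho$ is proper. Therefore
\begin{equation}\label{family}
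\omega_y:=\sum_{d\in D}\delta_{\rho(d-y)}
\end{equation}
is a multiset, and it depends vaguely continuously on the class of $y$ in the compact group $E/D$. For $t\in G$, the measure $\omega_t$ is the translate of $\omega_0$ by $-t$.
\end{proof}

\begin{lemma}\label{lem-untwist}
If $G$ is compactly generated, every twisted modulated lattice is a finite sum of modulated lattices.
\end{lemma}
\begin{proof}
Write $G=G_1\times K$ with $K$ compact and $G_1=\R^a\times\Z^b\subset\R^{a+b}$. Let $q:G\to G_1$ be the projection. For $y\in E$ the function $z\mapsto q\rho(z+y)-q\rho(z)$ is $G$-invariant. Using normalized Haar measure we may thus define
$$\kappa(y):=\int_{E/G}\big(q\rho(z+y)-q\rho(z)\big)\,dz\in\R^{a+b}.$$
By invariance of the measure, $\kappa$ is a continuous homomorphism, and it agrees with $q$ on $G$. The difference $\kappa-q\rho$ is $G$-invariant and hence bounded. As $q\rho$ is proper, so is $\kappa$.

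For $y$ near $0$ the $\Z^b$-component of the integrand vanishes identically. So $E':=\kappa^{-1}(G_1)$ is an open subgroup. It contains $G$ and therefore has finite index in $E$. Since $\kappa:E'\to G_1$ is proper and onto, $L:=\kappa(D\cap E')$ is a lattice in $G_1$, hence in $G$, and $D\cap\ker\kappa$ is finite.

The group $L$ is free abelian, so there is a homomorphism $\sigma:L\to D\cap E'$ with $\kappa\sigma=\id$. Its image has finite index in $D$. Let $d_1,\dots,d_m$ represent the cosets, and put
$$f_i(\gamma):=\rho(d_i+\sigma(\gamma))-\gamma=\rho\big(d_i+\sigma(\gamma)-\gamma\big).$$
As $\gamma\mapsto\sigma(\gamma)-\gamma$ is a homomorphism into the compact group $\ker\kappa$, each $f_i$ is almost periodic. By construction, $\sum_{d\in D}\delta_{\rho(d)}=\sum_i\delta_{L,f_i}$.
\end{proof}

\section{The structure of equicontinuous Delone sets}\label{Structure}
In this section we show that the building blocks of Section \ref{Modulated} account for all equicontinuous Delone sets. The lattices appear as kernels, once the space $\Xi\times G$ has been divided into groups.

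\bigskip

Let $\La$ be an equicontinuous Delone set and put $Y:=\Xi\times G$. The group $G$ acts on $Y$ by $S_s(\xi,t):=(\xi,t+s)$, and $p\circ S_s=p-s$.

\begin{lemma}\label{lem-lift}
There are a symmetric open neighbourhood $W$ of $0$ in $X$ and maps $T_w:Y\to Y$, $w\in W+W$, such that $(w,y)\mapsto T_wy$ is continuous and
$$p\circ T_w=p+w,\qquad T_wS_s=S_sT_w,\qquad T_0=\id .$$
Moreover, $T_wT_{w'}=T_{w+w'}$ for $w,w'\in W$.
\end{lemma}
\begin{proof}
Choose a symmetric, relatively compact open neighbourhood $V$ of $0$ in $G$ with $3\overline V\subset U$. The open set $p(\Xi\times V)$ contains the compact set $\Xi$, so we can choose $W$ with $\Xi+W+W\subset p(\Xi\times V)$. Let $\xi\in\Xi$ and $w\in W+W$. By Lemma \ref{lem-transversal}(c) there is a unique $(\xi',v)\in\Xi\times V$ with $\xi+w=\xi'-v$, and it depends continuously on $(\xi,w)$. Put $T_w(\xi,t):=(\xi',t+v)$. The three displayed identities are immediate.

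For $w,w'\in W$, the points $T_wT_{w'}y$ and $T_{w+w'}y$ have the same image under $p$, and their second coordinates differ by an element of $3V$. They coincide by Lemma \ref{lem-transversal}(b).
\end{proof}

\begin{theorem}\label{thm-structure}
For a Delone set $\La$ in a $\sigma$-compact locally compact abelian group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $\La$ is equicontinuous.
\item[(ii)] $\delta_\La$ is a finite sum of twisted modulated lattices.
\end{itemize}
If $G$ is compactly generated, they are also equivalent to:
\begin{itemize}
\item[(iii)] $\delta_\La$ is a finite sum of modulated lattices.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemmas \ref{lem-ap} and \ref{lem-untwist}, only (i)$\Rightarrow$(ii) remains to be shown.

By Lemma \ref{lem-lift}, the maps $T_w$, $w\in W$, and $S_s$, $s\in G$, are commuting homeomorphisms of $Y$. Let $A$ be the abelian group they generate. For each $y\in Y$, the map $p(y)+w\mapsto T_wy$ is a continuous section of the local homeomorphism $p$ over $p(y)+W$. Hence
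\begin{equation}\label{chart}
w\mapsto T_wy\ \text{ is a homeomorphism of $W$ onto an open subset of $Y$.}
\end{equation}
So all orbits of $A$ are open, and therefore also closed. They are invariant under the $S_s$, and $\Xi$ is compact. It follows that there are finitely many orbits $E_j=\Xi_j\times G$, where $\Xi_1,\dots,\Xi_N$ is a partition of $\Xi$ into compact open sets.

Fix $j$. The set $p(E_j)$ is open, non-empty and invariant under the dense subgroup $G$, so it is $X$. Choose $y_0\in E_j$ with $p(y_0)=0$. As $A$ is abelian, the rule
$$ay_0+by_0:=ab\,y_0\qquad(a,b\in A)$$
is well defined and makes $E_j$ an abelian group with neutral element $y_0$. Its translations are restrictions of elements of $A$, hence homeomorphisms. Subtraction is continuous at $(y_0,y_0)$ by \eqref{chart}, since $T_wy_0-T_{w'}y_0=T_{w-w'}y_0$. Thus $E_j$ is a locally compact abelian group.

For each $a\in A$ the function $p\circ a-p$ is constant, so $p:E_j\to X$ is a homomorphism. It is a surjective local homeomorphism onto a compact group. Its kernel $D_j$ is therefore a lattice in $E_j$.

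The map $s\mapsto S_sy_0$ identifies $G$ with a closed subgroup of $E_j$, and then $y+s=S_sy$. The quotient is compact because $E_j=(\Xi_j\times\{0\})+G$. The continuous map $\rho(\xi,t):=t$ satisfies $\rho(y+s)=\rho(y)+s$. So $\sum_{d\in D_j}\delta_{\rho(d)}$ is a twisted modulated lattice.

Finally, $p^{-1}(0)=\{(\lambda,\lambda):\lambda\in\La\}$ is the disjoint union of the $D_j$, and $\rho$ maps it bijectively onto $\La$. This gives (ii).
\end{proof}

\textbf{Remark.} Since $\delta_\La$ has unit masses, the sums in (ii) and (iii) are partitions of $\La$. Without compact generation, (i) does not imply (iii), see Example \ref{ex-nolattice}.

\section{The groups in which finite local complexity forces periodicity}\label{FLC}
We now replace compact generation in the theorem of \cite{KL} by a condition which is necessary as well as sufficient. Let us call $G$ \emph{rigid} if it is discrete, or if it has a compactly generated open subgroup $G_0$ such that $G/G_0$ is divisible.

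\bigskip

\begin{lemma}\label{lem-rigid}
In a rigid group, every equicontinuous Delone set $\La$ with finite local complexity is crystalline.
\end{lemma}
\begin{proof}
If $G$ is discrete, the indicator function of $\La$ is almost periodic, and its $\frac12$-almost periods are periods. So let $G_0$ be as above. Quotients of divisible groups are divisible. After enlarging $G_0$ we may thus assume that it is generated by a compact symmetric neighbourhood $C$ of $0$ with $\La+C=G$. Put $\Delta:=\La-\La$ and $\Gamma_x:=\La_x\cap G_0$. By Lemma \ref{lem-transversal}(a), we have $\La_x-\La_x\subset\Delta$ and $\La_x+C=G$ for all $x\in X$.

\smallskip

\textit{Step 1: $\xi\mapsto\Gamma_\xi$ is locally constant on $\Xi$.}
Choose an open neighbourhood $V\subset C$ of $0$ such that no two distinct elements of the finite set $\Delta\cap4C$ differ by an element of $V$. Choose a symmetric neighbourhood $W$ of $0$ in $X$ with $\Xi+W\subset\Xi-V$. Let $\xi,\xi'\in\Xi$ with $\xi'-\xi\in W$.

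Suppose that $t\in\La_\xi\cap\La_{\xi'}$, $t'\in\La_\xi$ and $t'-t\in3C$. As $\xi'+t'\in\Xi+W$, there is $v\in V$ with $t'+v\in\La_{\xi'}$. Both $t'-t$ and $t'+v-t$ lie in $\Delta\cap4C$. So $v=0$ and $t'\in\La_{\xi'}$.

Any $t\in\Gamma_\xi$ is joined to $0$ by a chain in $\La_\xi$ with steps in $3C$: write $t$ as a sum of elements of $C$, and move each intermediate partial sum into $\La_\xi$ by an element of $C$. Induction along the chain gives $\Gamma_\xi\subset\Gamma_{\xi'}$. Equality follows by symmetry.

In particular, $\Gamma:=\La\cap G_0$ has only finitely many translates $\Gamma-\lambda=\Gamma_\lambda$ with $\lambda\in\Gamma$. It is therefore a finite union of cosets of its group of periods $P$. Since $\Gamma+C=G_0$, the group $P$ is a lattice in $G_0$. Fix a compact $K\subset G_0$ with $P+K=G_0$.

\smallskip

\textit{Step 2: A locally constant $G_0$-invariant function on $X$ is constant.}
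By compactness, the translations preserving the function form an open subgroup $X'\supset G_0$. As $G$ is dense, the finite group $X/X'$ is a quotient of $G/G_0$. It is thus divisible, and so trivial.

\smallskip

\textit{Step 3: Construction of periods.}
Write $x\in X$ as $\xi-s$ with $\xi\in\Xi$ and $s\in G_0$. Points near $x$ have the form $\xi'-s'$ with $(\xi',s')\in\Xi\times G_0$ near $(\xi,s)$, and for these Step 1 gives
$$\Gamma_{\xi'-s'}=\Gamma_\xi+s'.$$
So the class of $\Gamma_x$ modulo translations by $G_0$ is locally constant in $x$. By Step 2 it is constant. Hence $\Gamma_x=\Gamma-\tau(x)$ for a unique $\tau(x)\in G_0/P$. The last display shows that $\tau$ is continuous. Also $\tau(0)=0$, and $\tau(x+s)=\tau(x)+s$ for $s\in G_0$.

Fix $t\in G$. The function $x\mapsto\tau(x+t)-\tau(x)$ is continuous and $G_0$-invariant. We claim that it has finite range. Let $a,b\in K$ represent $\tau(x)$ and $\tau(x+t)$, and let $\lambda\in\Gamma$. Then $\lambda-a$ and $\lambda-b+t$ lie in $\La_x$. So $b-a$ lies in the finite set $(\Delta+t)\cap(K-K)$, as claimed. By Step 2 the function is constant, i.e.\ $\tau(x+t)=\tau(x)+\tau(t)$.

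Thus $\tau$ restricts to a homomorphism $G\to G_0/P$ which extends the quotient map of $G_0$. Its kernel $P'$ satisfies $P'+K=G$. For $s\in P'$ we have $\Gamma_{t+s}=\Gamma_t$ for all $t\in G$, which gives $\La-s=\La$.
\end{proof}

\begin{lemma}\label{lem-nonrigid}
Suppose that $G$ contains a lattice $L$ and is not rigid. Then $G$ contains an equicontinuous Delone set with finite local complexity which is not crystalline.
\end{lemma}
\begin{proof}
Let $L'\subset L$ be a finitely generated subgroup, and let $C$ be a compact neighbourhood of $0$ with $L+C=G$. If $G_0$ is the group generated by $L'$ and $C$, then $G/G_0$ is a quotient of $L/L'$. So $L/L'$ is not divisible, and $L'$ lies in a subgroup of $L$ of prime index.

In fact, $L'$ lies in subgroups of arbitrarily large finite index. For if $M\supset L'$ has finite index, take a finitely generated $L''\supset L'$ with $L''+M=L$, and a subgroup $M'\supset L''$ of prime index. Then $M\cap M'$ contains $L'$ and is a proper subgroup of $M$.

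As $G$ is $\sigma$-compact, we can enumerate $L=\{g_1,g_2,\dots\}$. Choose subgroups $M_m$ containing $g_1,\dots,g_m$ with $m+2\leq[L:M_m]<\infty$.

Next, $G$ has a closed metrizable subgroup which is not discrete. Indeed, as $G$ is not discrete, it contains $\R$ or an infinite compact group $K$. In the second case, embed a countably infinite subgroup of $\widehat K$ into a countable divisible group, and extend the embedding to a homomorphism on $\widehat K$. This gives a countably infinite quotient of $\widehat K$, whose dual is an infinite compact metrizable subgroup of $K$.

Fix a complete invariant metric on such a subgroup and write $|u|$ for the distance from $u$ to $0$. Let $V$ be a compact symmetric neighbourhood of $0$ in $G$ with $L\cap3V=\{0\}$. Choose $u_m\neq0$ in the subgroup with $|u_{m+1}|\leq|u_m|/4$, and with $|u_1|$ so small that the sums of all subseries of $\sum u_m$ lie in $V$. Define
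$$f(\gamma):=\sum_{m:\ \gamma\notin M_m}u_m,\qquad \La:=\{\gamma+f(\gamma):\gamma\in L\}.$$
The function $f$ factors continuously through $\prod_mL/M_m$, so it is almost periodic. By the choice of $V$, the set $\La$ is a Delone set with $\delta_\La=\delta_{L,f}$. It is equicontinuous by Lemma \ref{lem-ap}.

The elements of $\La-\La$ have the form $g+f(\gamma+g)-f(\gamma)$ with $g,\gamma\in L$. Only finitely many $g$ contribute to a given compact set. Each $g$ lies in all but finitely many $M_m$, so $f(\cdot+g)-f$ has finite range. Hence $\La$ has finite local complexity.

As $0\in\La$, any period of $\La$ has the form $g+f(g)$. The choice of $V$ then forces $f(\gamma+g)-f(\gamma)-f(g)=0$ for all $\gamma\in L$. Suppose that $g\notin M_m$ for some $m$, and take $m$ minimal. Since $M_m$ has index at least $3$, there is $\gamma\notin M_m\cup(M_m-g)$. Then
$$f(\gamma+g)-f(\gamma)-f(g)=-u_m+\sum_{k>m}c_ku_k$$
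with integers $|c_k|\leq2$. This has distance at least $|u_m|/3$ from $0$, a contradiction. So all periods lie in $V+\bigcap_mM_m$. This set is not relatively dense, because $\bigcap_mM_m$ has infinite index in $L$.
\end{proof}

The two lemmas together give the following result.

\begin{theorem}\label{thm-FLC}
For a $\sigma$-compact locally compact abelian group $G$ containing a lattice the following are equivalent:
\begin{itemize}
\item[(i)] Every equicontinuous Delone set in $G$ with finite local complexity is crystalline.
\item[(ii)] $G$ is discrete, or $G/G_0$ is divisible for some compactly generated open subgroup $G_0$.
\end{itemize}
\end{theorem}

\textbf{Remarks.} (a) The case $G_0=G$ is \cite[Theorem 5.5]{KL}. Further groups satisfying (ii) are $\R\times\Q_p$ and the adeles of $\Q$. The groups $\R\times\bigoplus_{\mathbb N}\Z$ and $\R\times\bigoplus_{\mathbb N}\Z/2\Z$ do not satisfy it.

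(b) A group without lattices has no crystalline sets, so there (i) is either vacuous or false. By Lemma \ref{lem-rigid} it is vacuous for $\Q_p$. The next example shows that it can be false.

\begin{example}\label{ex-nolattice}
Let $G$ be the group of sequences in $\Z/4\Z$ with almost all entries in $\{0,2\}$, with $K=\{0,2\}^{\mathbb N}$ as a compact open subgroup. The kernel and the image of multiplication by $2$ lie in $K$. So all discrete subgroups are finite, and $G$ has no lattice.

Let $\La$ be the set of finitely supported sequences with entries in $\{0,1\}$. Each coset of $K$ contains one point of $\La$ and finitely many points of $\La-\La$. Thus $\La$ is a Delone set with finite local complexity. Let $K_m\subset K$ be the subgroup on which the first $m$ entries vanish. Then $\delta_\La(t+K_m)$ is $1$ if $t_1,\dots,t_m\in\{0,1\}$ and $0$ otherwise, so it factors through a finite quotient of $G$. As the $K_m$ form a neighbourhood base of $0$, the set $\La$ is equicontinuous.
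\end{example}

\section{A negative answer to the question of Favorov and Kolbasina}\label{Unique}
From now on $G=\R^n$. In this section we show that the decomposition of Theorem \ref{thm-structure} has a canonical form. Two lattices are called \emph{commensurate} if their intersection is a lattice.

\bigskip

\begin{lemma}\label{lem-comm}
If the supports of $\delta_{L,f}$ and $\delta_{L',f'}$ have a common point and lie in one uniformly discrete set $\La$, then $L$ and $L'$ are commensurate.
\end{lemma}
\begin{proof}
After shifting the indices we may assume $f(0)=f'(0)$. Let $3\epsilon>0$ be smaller than all distances in $\La$. Let $B$ be the symmetric set of all $(g,g')\in L\times L'$ with
$$|g-g'|\leq\epsilon,\qquad\|f(\cdot+g)-f\|_\infty\leq\epsilon,\qquad\|f'(\cdot+g')-f'\|_\infty\leq\epsilon .$$
Map $\R^n$ by $t\mapsto(t,0)$ to the compact group $(\R^n\times bL)/\{(\gamma,\gamma):\gamma\in L\}$, and likewise for $L'$. The $t$ whose two images lie in given neighbourhoods of $0$ form a relatively dense set. If the neighbourhoods are small, each such $t$ is within $\epsilon/2$ of both components of an element of $B$. So the first components of the elements of $B$ are relatively dense.

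Suppose that $\gamma+f(\gamma)=\gamma'+f'(\gamma')$ and $(g,g')\in B$. The points of $\La$ indexed by $\gamma+g$ and $\gamma'+g'$ are then at most $3\epsilon$ apart, so they agree. Hence $\gamma+f(\gamma)=\gamma'+f'(\gamma')$ on the whole group generated by $B$. On this group the homomorphism $(\gamma,\gamma')\mapsto\gamma-\gamma'$ is bounded, and so it vanishes. Therefore $L\cap L'$ is relatively dense.
\end{proof}

\begin{theorem}\label{thm-unique}
An equicontinuous Delone set $\La\subset\R^n$ has exactly one partition $\{\La_1,\dots,\La_N\}$ such that $\delta_{\La_j}=\delta_{L_j,f_j}$ with pairwise incommensurate lattices $L_j$. The commensurability classes of the $L_j$ are determined by $\La$, and $N$ is the least number of modulated lattices with sum $\delta_\La$.
\end{theorem}
\begin{proof}
Start from Theorem \ref{thm-structure}(iii). Finitely many commensurate lattices have a common sublattice $L$. Splitting them into cosets of $L$ brings the sum of the corresponding terms to the form $\sum_{i=1}^m\delta_{L,f_i}$. Choose a lattice $L'$ containing $L$ with index $m$, and coset representatives $c_1,\dots,c_m$. Then $f(c_i+\gamma):=f_i(\gamma)-c_i$ is almost periodic on $L'$, and the sum equals $\delta_{L',f}$. This proves existence.

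Given any decomposition into modulated lattices, assign to each $\lambda\in\La$ the commensurability class of the lattice of the term containing $\lambda$. By Lemma \ref{lem-comm}, this class does not depend on the decomposition. The $\La_j$ must be the level sets of this assignment, and the remaining claims follow.
\end{proof}

On the line $N=1$ by \cite{FK}. Unions of interlaced lattices, of the kind used in \cite{Fav3}, show that this is special to dimension one.

\begin{cor}\label{cor-FK}
For $n\geq2$ and every $N$, the equicontinuous Delone set
$$\bigcup_{j=1}^N\ \pi^j\Z\times\Big(\Z+\frac jN\Big)\times\Z^{n-2}$$
cannot be split into fewer than $N$ modulated lattices.
\end{cor}
\begin{proof}
It is a disjoint union of translates of $N$ pairwise incommensurate lattices.
\end{proof}

\section{The cohomology class of an almost periodic multiset}\label{Class}
Without uniform discreteness, the points of $\mu_x$ can collide and need not be continuous functions of $x$, even locally. We first show that continuous functions suffice once negative masses are allowed. We then attach to $\mu$ a class in $H^n(X,\Z)$ and describe the difference of two multisets with the same class (Theorem \ref{thm-class}).

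\bigskip

A family $(\nu_s)_{s\in S}$ of finite measures on $\R^n$, indexed by a topological space, is called \emph{split} if
$$\nu_s=\sum_{i=1}^r\epsilon_i\,\delta_{F_i(s)}$$
with signs $\epsilon_i=\pm1$ and continuous maps $F_i:S\to\R^n$.

\begin{lemma}\label{lem-glue}
A locally split family with constant total mass over a compact Hausdorff space is split.
\end{lemma}
\begin{proof}
Take a partition of unity $\psi_1,\dots,\psi_N$ such that the family is split over each $\supp\psi_\alpha$. Put $\Psi_\alpha:=\psi_1+\dots+\psi_\alpha$ and $\Psi_0:=0$. Let $\nu^\alpha_s$ be the image of $\nu_s$ under $t\mapsto\Psi_\alpha(s)t$. Then $\nu^N=\nu$, and $\nu^0$ is a constant integer multiple of $\delta_0$. Write $\nu=\sum\epsilon_i\delta_{F_i}$ over $\supp\psi_\alpha$ and extend the $F_i$ by Tietze's theorem. Then
$$\nu^\alpha-\nu^{\alpha-1}=\sum_i\epsilon_i\big(\delta_{\Psi_\alpha F_i}-\delta_{\Psi_{\alpha-1}F_i}\big)$$
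holds everywhere, as both sides vanish where $\psi_\alpha=0$. Now sum over $\alpha$.
\end{proof}

\begin{lemma}\label{lem-sym}
Let $\Sigma_q$ be the space of multisets of mass $q$ in $\R^n$, topologized as a quotient of $(\R^n)^q$. The tautological family $(\nu)_{\nu\in\Sigma_q}$ is split.
\end{lemma}
\begin{proof}
We use induction, the case $q\leq1$ being clear. Let $q\geq2$, and let $S\subset\Sigma_q$ be the compact set given by $\int t\,d\nu=0$ and $\int|t|^2d\nu=1$. Each $\nu_0\in S$ has at least two distinct atoms. Near $\nu_0$ we can therefore write $\nu=\nu'+\nu''$, where $\nu'$ and $\nu''$ have fixed masses less than $q$ and depend continuously on $\nu$. By induction and Lemma \ref{lem-glue}, $\nu=\sum\epsilon_i\delta_{F_i(\nu)}$ on $S$, and $\sum\epsilon_i=q$.

For $\nu\in\Sigma_q$ let $b$ be its barycentre and $r:=(\int|t-b|^2d\nu)^{1/2}$. If $r>0$, then $\nu$ is the image under $t\mapsto b+rt$ of a unique $\nu^*\in S$, which depends continuously on $\nu$. Put $F_i(\nu):=b+rF_i(\nu^*)$ if $r>0$, and $F_i(\nu):=b$ if $r=0$. These extensions are continuous because the $F_i$ are bounded on $S$, and they split the family.
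\end{proof}

By a \emph{flow space} we mean a compact Hausdorff space $\Omega$ with a continuous action $(z,t)\mapsto z+t$ of $\R^n$ which admits a continuous equivariant map onto $\R^n/L$ for some lattice $L$. We will need $X$, $X\times[0,1]$ and $\R^n/L$. Let $H$ be the fibre over $0$. For any sufficiently small open ball $B\subset\R^n$, the map $(h,t)\mapsto h+t$ is a homeomorphism of $H\times B$ onto an open set. We call this set a \emph{chart}. The charts cover $\Omega$.

A \emph{leafwise distribution} on an open set $O\subset\Omega$ is a family $(T_z)_{z\in\Omega}$, where $T_z$ is a distribution on $\{t:z+t\in O\}$ and $T_{z+s}(t)=T_z(t+s)$. Let $\theta$ be the indicator function of $[0,\infty)$. For $I\subset\{1,\dots,n\}$ and $a\in\R^n$ put
$$e_{I,a}(t):=\prod_{i\in I}\delta(t_i-a_i)\prod_{i\notin I}\theta(t_i-a_i).$$

\begin{definition}
A leafwise distribution $T$ on $O$ has \emph{type $I$} if for each $z_0\in O$ there are a neighbourhood $N$ of $z_0$, an open cube $Q$ around $0$ with $N+Q\subset O$, and finitely many integers $m_j$ and continuous maps $a^j:N\to\R^n$ such that
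$$T_z=\sum_jm_j\,e_{I,a^j(z)}\quad\text{on $Q$, for all }z\in N.$$
These distributions form a sheaf $\F^I$ on $\Omega$. We put $\F^k:=\bigoplus_{|I|=k}\F^I\,dt_I$.
\end{definition}

In a chart, a section of $\F^I$ is the same as a family of distributions in $t$, indexed by $h\in H$, which locally in $(h,t)$ has the form $\sum m_je_{I,a^j(h)}$ with continuous $a^j$. Indeed, one passes from such a family to the definition by putting $a^j(h+s):=a^j(h)-s$. This description defines a sheaf on all of $H\times\R^n$, which we also denote by $\F^I$.

Since $\partial_ie_{I,a}=e_{I\cup\{i\},a}$ for $i\notin I$, the exterior derivative $d$ in the variable $t$ maps $\F^k$ to $\F^{k+1}$. Continuous equivariant maps of flow spaces pull back sections, and this commutes with $d$. We regard sections of $\F^n$ as families of measures.

\begin{lemma}\label{lem-section}
A vaguely continuous family $(\mu_z)_{z\in\Omega}$ of multisets with $\mu_{z+t}=(\mu_z)_t$ is a section of $\F^n$.
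\end{lemma}
\begin{proof}
Given $z_0$, choose an open cube $Q$ around $0$ with $\mu_{z_0}(\partial Q)=0$. For $z$ near $z_0$ we still have $\mu_z(\partial Q)=0$, by semicontinuity and integrality. So, near $z_0$, the restriction of $\mu_z$ to $Q$ has constant mass $q$ and is a continuous function with values in $\Sigma_q$. Apply Lemma \ref{lem-sym}.
\end{proof}

\begin{lemma}\label{lem-exact}
The sequence of sheaves $0\to\Z\to\F^0\to\dots\to\F^n\to0$ is exact.
\end{lemma}
\begin{proof}
We follow the usual proof of the Poincar\'e lemma. Consider a germ at a point of $H\times\R^n$, which after a translation is $(h_0,0)$. A factor $\theta(t_i-a(h))$ or $\delta(t_i-a(h))$ with $a(h_0)\neq0$ is identically $0$ or $1$ near this point. On a suitable set $N\times(-2\epsilon,2\epsilon)^n$ the germ is thus represented by an integer combination of products whose $i$-th factor is
$$1,\qquad\theta(t_i-a(h))\qquad\text{or}\qquad\delta(t_i-a(h))\,dt_i,$$
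with a continuous $a:N\to(-\epsilon,\epsilon)$. Let $\mathcal K$ be the complex of all forms of this kind.

In the region $t_i<-\epsilon$, a form $\omega\in\mathcal K$ is independent of $t_i$ and contains no $dt_i$. Let $P_i\omega$ be the form independent of $t_i$ which agrees with $\omega$ there. Write $\omega=dt_i\wedge\alpha+\beta$ with $\alpha,\beta$ free of $dt_i$, and let $J_i\omega$ be the primitive of $\alpha$ in $t_i$ which vanishes for $t_i<-\epsilon$. Both operators preserve $\mathcal K$, the $P_i$ commute with $d$, and
$$dJ_i+J_id=\id-P_i .$$
So a closed $\omega\in\mathcal K$ differs from $P_1\cdots P_n\omega$ by an element of $d\mathcal K$. In positive degree $P_1\cdots P_n\omega=0$. In degree zero it is an integer independent of $h$ and $t$.
\end{proof}

A sheaf on a compact Hausdorff space is \emph{soft} if sections over closed sets extend to global sections. We use the following facts from \cite[Chapter II, \S3 and \S4.4]{God}. A section over a closed set extends to a neighbourhood. A sheaf is soft if each point has a neighbourhood $O$ such that sections over closed sets contained in $O$ extend to $O$. A global section of a soft sheaf is a sum of sections supported in the members of any given finite open cover. Soft sheaves have no cohomology in positive degree.

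\begin{lemma}\label{lem-soft}
The sheaves $\F^0,\dots,\F^{n-1}$ are soft.
\end{lemma}
\begin{proof}
Fix $I$ with non-empty complement $J$. Let $T$ be a section of $\F^I$ over an open set $O\subset H\times\R^n$, and let $K\subset O$ be compact. It suffices to find a section over $H\times\R^n$ with the same germs as $T$ along $K$. Write $H\times\R^n=(H\times\R^J)\times\R^I$, and let $\pi$ be the projection onto the first factor.

\smallskip

\textit{Extension along the fibres.} Locally, $\supp T$ lies in finitely many sets $\{t_I=a_I(h)\}$. So it meets each fibre of $\pi$ in a set which is locally finite in $O$. Let $b\in\pi(K)$, and let $(b,u_1),\dots,(b,u_r)$ be the points of $K\cap\supp T$ over $b$. Choose disjoint closed balls $B_l\subset\R^I$ around the $u_l$ such that $\{b\}\times B_l$ lies in $O$ and meets $\supp T$ only in $(b,u_l)$. (For $I=\emptyset$, a ball is a point and has empty boundary.) By compactness, $b$ has an open neighbourhood $N_b$ such that
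\begin{itemize}
\item each $N_b\times B_l$ lies in $O$, and $\supp T$ misses $N_b\times\partial B_l$;
\item $K\cap\supp T\cap\pi^{-1}(N_b)$ lies in $N_b\times\bigcup_lB_l$.
\end{itemize}
Let $T^b$ be equal to $T$ on $N_b\times\bigcup_lB_l$ and to $0$ on the rest of $\pi^{-1}(N_b)$. By the first property it is a section over $\pi^{-1}(N_b)$. By the second it has the same germs as $T$ along $K\cap\pi^{-1}(N_b)$.

\smallskip

\textit{Patching.} Take a finite partition of unity $(\psi_\alpha)$ on $H$, with partial sums $\Psi_\alpha$, and a grid of closed cubes $Q$ of side $\eta$ in $\R^J$. If both are fine enough, each set $\supp\psi_\alpha\times Q$ which meets $\pi(K)$ lies in some $N_{b(\alpha,Q)}$. Fix $i\in J$. For $Q=c+[0,\eta]^J$ let $\chi_{\alpha,Q}$ be the indicator function of
$$\{(h,t_J):\ t_J\in Q,\ \ \eta\Psi_{\alpha-1}(h)\leq t_i-c_i<\eta\Psi_\alpha(h)\}.$$
It vanishes outside $\supp\psi_\alpha\times Q$. For every $h$, these functions add up to $1$ for almost all $t_J$.

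Up to null sets in $t_J$, each $\chi_{\alpha,Q}$ is an integer combination of products $\prod_{k\in J}\theta(t_k-a_k(h))$ with continuous $a_k$. As $\theta(t-a)\theta(t-a')=\theta(t-\max(a,a'))$, multiplication by $\chi_{\alpha,Q}$ preserves $\F^I$. The required section is $\sum\chi_{\alpha,Q}T^{b(\alpha,Q)}$, where each term is extended by zero and the sum runs over the finitely many pairs for which $\supp\psi_\alpha\times Q$ meets $\pi(K)$.
\end{proof}

Let $\mathcal Z^k\subset\F^k$ be the kernel of $d$. By Lemmas \ref{lem-exact} and \ref{lem-soft}, the connecting homomorphisms are isomorphisms
$$\F^n(\Omega)/d\F^{n-1}(\Omega)\cong H^1(\Omega,\mathcal Z^{n-1})\cong\dots\cong H^n(\Omega,\mathcal Z^0)=H^n(\Omega,\Z).$$
We obtain a homomorphism $c:\F^n(\Omega)\to H^n(\Omega,\Z)$ with kernel $d\F^{n-1}(\Omega)$. It commutes with pull-back by equivariant maps. For an almost periodic multiset $\mu$, Lemma \ref{lem-section} allows us to define $c(\mu)\in H^n(X,\Z)$ as the class of $(\mu_x)_{x\in X}$.

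The group $X$ is the inverse limit of the tori dual to the finitely generated subgroups of $\R^n$. Here $k\in\R^n$ stands for the character $e^{2\pi i\langle k,\cdot\rangle}$. The cohomology of a torus is the exterior algebra of its dual, and sheaf cohomology turns inverse limits of compact spaces into direct limits. Hence
$$H^n(X,\Z)=\Ext_\Z\R^n=\Ext_\Q\R^n .$$
For a lattice $L$ we put $[L]:=k_1\wedge\dots\wedge k_n\in\Ext_\Q\R^n$, where $k_1,\dots,k_n$ is a positively oriented basis of the dual lattice.

On $\R^n/L$, the complex $\F^\bullet$ is a subcomplex of the de Rham complex of currents. So $c$ followed by the inclusion into real cohomology is the de Rham class, up to a sign depending only on $n$, which we absorb into $c$. The current $\delta_0\,dt_1\wedge\dots\wedge dt_n$ and the form $d\langle k_1,t\rangle\wedge\dots\wedge d\langle k_n,t\rangle$ both have integral $1$. Pulling back along $X\to\R^n/L$ gives
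\begin{equation}\label{classL}
c(\delta_L)=[L].
\end{equation}

\begin{theorem}\label{thm-class}
Let $\mu,\nu$ be almost periodic multisets in $\R^n$ with $c(\mu)=c(\nu)$. Then there are almost periodic $f_i,g_i:\Z^n\to\R^n$ with
$$\mu-\nu=\sum_{i=1}^M\big(\delta_{\Z^n,f_i}-\delta_{\Z^n,g_i}\big).$$
\end{theorem}
\begin{proof}
We have $\mu-\nu=(d\omega)_0$ for some $\omega\in\F^{n-1}(X)$. Let $H$ be the kernel of $X\to\R^n/\Z^n$. It is a compact group, and $H\cap\R^n=\Z^n$. By Lemma \ref{lem-soft}, $\omega$ is a finite sum of sections with compact support in a chart. So it suffices to bring $(d\omega)_0$ into the stated form when $\omega$ has compact support in $H\times B$.

Let $\sigma_h$ be the restriction of $(d\omega)_h$ to $B$. It has total mass $0$ by Stokes' theorem. The family $(\sigma_h)_{h\in H}$ is locally split. Indeed, the support of $d\omega$ meets $\{h_0\}\times B$ in finitely many points $(h_0,u)$. Near each of them $d\omega$ has the form $\sum m_j\delta_{a^j(h)}$ with all $a^j(h_0)=u$. As the support is compact, $\sigma_h$ is the sum of these expressions for $h$ near $h_0$.

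Lemma \ref{lem-glue} now gives $\sigma_h=\sum_i(\delta_{f_i(h)}-\delta_{g_i(h)})$ with continuous $f_i,g_i:H\to\R^n$. Their restrictions to $\Z^n$ are almost periodic. The measure $(d\omega)_0$ is carried by $\Z^n+B$, and on $\gamma+B$ it is the translate of $\sigma_\gamma$ by $\gamma$. This is the assertion.
\end{proof}

\section{Almost periodic Dirac combs without uniform discreteness}\label{Combs}
We can now describe all almost periodic multisets in $\R^n$. What remains is to see that the class of such a multiset is a sum of classes of lattices. Afterwards we show that it is a complete invariant of deformation.

\bigskip

The determinant induces a $\Q$-linear map $\det:\Ext_\Q\R^n\to\R$, and $\det[L]$ is the density of $L$. Every almost periodic multiset $\mu$ has a density $\dens\mu=\lim_{R\to\infty}R^{-n}\mu(t+[0,R]^n)$, with convergence uniform in $t$. It is the mean of $\mu*\varphi$ for any $\varphi\in C_c(\R^n)$ with integral $1$, so it is positive for $\mu\neq0$. As almost periodic maps are bounded, $\dens\delta_{L,f}=\det[L]$.

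\begin{lemma}\label{lem-cone}
Every $\beta\in\Ext_\Q\R^n$ with $\det\beta>0$ is a finite sum $[L_1]+\dots+[L_N]$.
\end{lemma}
\begin{proof}
Choose a finite-dimensional $\Q$-subspace $V$ with $\Q^n\subset V\subset\R^n$ and $\beta\in\Ext_\Q V$. The inclusion induces a linear surjection $\pi$ from $V_\R:=V\otimes_\Q\R$ onto $\R^n$. Through $\pi$, the map $\det$ extends to a linear form on $\Ext_\R V_\R$. Let $\mathcal C$ be the real convex cone generated by the products $v_1\wedge\dots\wedge v_n$ with $v_i\in V$ and positive determinant. As $V$ is dense in $V_\R$, the closure $\overline{\mathcal C}$ contains all such products with $v_i\in V_\R$ and non-negative determinant.

Complete the standard basis of $\Q^n$ to a basis of $V_\R$ by vectors of $\ker\pi$. In the induced basis of $\Ext_\R V_\R$, one element has determinant $1$. All others have determinant $0$, so they and their negatives lie in $\overline{\mathcal C}$. Hence $\overline{\mathcal C}=\{\det\geq0\}$. A convex set in finite dimension contains the interior of its closure, so $\beta\in\mathcal C$.

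By Carath\'eodory's theorem, $\beta$ is a positive combination of linearly independent generators. The coefficients are rational, as $\beta$ and the generators are rational. Absorb each coefficient into the first factor of its product. Each term is then $[L]$, where $L$ is dual to the lattice spanned by its factors.
\end{proof}

\begin{theorem}\label{thm-combs}
For a non-zero multiset $\mu$ in $\R^n$ the following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is almost periodic.
\item[(ii)] $\mu$ is a finite integer combination of modulated lattices.
\item[(iii)] There are lattices $L_j$ and almost periodic $f_i,g_i:\Z^n\to\R^n$ with
$$\mu=\sum_{j=1}^N\delta_{L_j}+\sum_{i=1}^M\big(\delta_{\Z^n,f_i}-\delta_{\Z^n,g_i}\big).$$
\end{itemize}
In this case $\dens\mu=\det c(\mu)$.
\end{theorem}
\begin{proof}
The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) follows from Lemma \ref{lem-ap}.

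Assume (i). Choose an integer $m\geq0$ with $\det c(\mu)+m>0$. By Lemma \ref{lem-cone} and \eqref{classL}, the multiset $\mu+m\delta_{\Z^n}$ has the same class as some finite sum $\sum\delta_{L'_j}$. By Theorem \ref{thm-class} the two have the same density. Thus
$$\dens\mu+m=\sum_j\det[L'_j]=\det c(\mu)+m .$$
So $\det c(\mu)=\dens\mu>0$, and we could have taken $m=0$. With this choice, Theorem \ref{thm-class} gives (iii).
\end{proof}

Positive coefficients suffice in (ii) for Delone sets by Theorem \ref{thm-structure}, and for $n=1$ by \cite{FK}. They do not suffice in general, even if all masses are $1$.

\begin{example}\label{ex-signs}
Identify $\R^2$ with $\C$ and let $g(u):=(\cos u_1+i\cos u_2)/100$ for $u\in\R^2$. The multisets
$$\nu_{(t,u)}:=\sum_{k\in\Z^2}\Big(\delta_{k-t+\sqrt{g(u-k)}}+\delta_{k-t-\sqrt{g(u-k)}}\Big)$$
depend vaguely continuously on the class of $(t,u)$ in the torus
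$$\T:=(\R^2\times\R^2)/\{(k,k+2\pi l):k,l\in\Z^2\}.$$
Put $\mu:=\nu_{(0,0)}$. It has unit masses, since $g$ has no zero in $\Z^2$. It is almost periodic, since $\mu_t=\nu_{(t,0)}$.

The homomorphism $t\mapsto(t,0)$ has dense image in $\T$. It extends to a surjection $\chi:X\to\T$, and $\mu_x=\nu_{\chi(x)}$. There is a continuous homomorphism $\ell:\R^2\to X$ with $\chi\ell(u)=(0,u)$. Dually, this says that a homomorphism $\widehat\T\to\R^2$ extends to $\widehat X\supset\widehat\T$, which holds as $\R^2$ is divisible.

Suppose that $\mu$ is a finite sum of modulated lattices, and let $u_0:=(\pi/2,\pi/2)$. By \eqref{family}, the atoms of $\mu_x$ near $0$ are then continuous functions of $x$, for $x$ near $\ell(u_0)$. Putting $x=\ell(u)$ gives a continuous square root of $g$ near $u_0$. This is impossible, because $g(u_0)=0$ and $g$ is a local diffeomorphism at $u_0$. The same argument applies to $\mu\otimes\delta_{\Z^{n-2}}$ for $n>2$.
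\end{example}

A \emph{deformation} is a family $(\mu^s)_{s\in[0,1]}$ of almost periodic multisets such that $s\mapsto\mu^s*\varphi$ is continuous in the supremum norm for each $\varphi\in C_c(\R^n)$. Equivalently, $(x,s)\mapsto\mu^s_x$ is vaguely continuous on $X\times[0,1]$.

\begin{theorem}\label{thm-deform}
The map $c$ induces a bijection from the deformation classes of non-zero almost periodic multisets in $\R^n$ onto $\{\beta\in\Ext_\Q\R^n:\det\beta>0\}$. In particular, each such multiset can be deformed into a finite sum $\delta_{L_1}+\dots+\delta_{L_N}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-section}, a deformation is a section of $\F^n$ on $X\times[0,1]$. Its class restricts to $c(\mu^0)$ and $c(\mu^1)$ at the two ends, and these agree by homotopy invariance of cohomology. The range of $c$ is given by Theorem \ref{thm-combs}, Lemma \ref{lem-cone} and \eqref{classL}. It remains to join two non-zero $\mu,\nu$ with $c(\mu)=c(\nu)$.

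Theorem \ref{thm-class} gives
$$\mu+\sum_{i=1}^M\delta_{\Z^n,g_i}=\nu+\sum_{i=1}^M\delta_{\Z^n,f_i}.$$
Scaling the $g_i$ and the $f_i$ linearly to zero yields a deformation $(\sigma^s)$ from $\mu+M\delta_{\Z^n}$ to $\nu+M\delta_{\Z^n}$. We have to remove the extra term without losing positivity.

The mass of $\sigma^s$ in a cube of side $R-1$ is $(M+\dens\mu+o(1))R^n$, uniformly in $s$ and in the position of the cube. Fix an odd integer $R$ for which this mass is always at least $MR^n$. Choose a continuous $R\Z^n$-periodic map $u:\R^n\to\R^n$ such that $\id+u$ collapses the cube $k+[-\frac{R-1}2,\frac{R-1}2]^n$ to $k$, for each $k\in R\Z^n$. For $r\in[0,1]$ let $\Phi_r$ be push-forward by $\id+ru$. The map $u$ extends continuously to $X$, and for an almost periodic multiset $\sigma$ we have
$$(\Phi_r\sigma)_x(\varphi)=\int\varphi\big(t+ru(x+t)\big)\,d\sigma_x(t).$$
This formula shows that $(\Phi_r\sigma)_r$ is a deformation from $\sigma$ to $\Phi_1\sigma$, and that $\Phi_1$ takes deformations to deformations.

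By construction, $\Phi_1\delta_{\Z^n}=R^n\delta_{R\Z^n}$ and $\Phi_1\sigma^s\geq MR^n\delta_{R\Z^n}$. Therefore $\Phi_1\sigma^s-MR^n\delta_{R\Z^n}$ is a deformation from $\Phi_1\mu$ to $\Phi_1\nu$. Together with $(\Phi_r\mu)_r$ and $(\Phi_r\nu)_r$ it joins $\mu$ to $\nu$.
\end{proof}

\end{document}
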